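\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Spl}{Spl}
\newcommand{\s}{\subseteq}

\title{Dense ideals and the ordinary partition relations at $\omega_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Relative to a huge cardinal, we determine exactly which relations $\omega_2\rightarrow(\alpha_i)^2_{i<\theta}$ with $3\leq\alpha_i<\omega_2$ are consistent. They are those in which $\theta$ is countable, only finitely many $\alpha_i$ reach $\omega_1^2+2$, and at most one reaches $\omega_1^2+\omega$. These restrictions are provable in \textsf{ZFC}, and all the relations which respect them hold in a single model of \textsf{GCH}. We also find the optimal balanced relations, for finitely many colors and for $\mu$ colors, at $\mu^{++}$ for every regular $\mu$.
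\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda,\theta$ be cardinals and let $\alpha_i$, for $i<\theta$, be ordinals. The \emph{ordinary partition relation} $\lambda\rightarrow(\alpha_i)^2_{i<\theta}$ asserts that every coloring $c\colon[\lambda]^2\rightarrow\theta$ has, for some $i<\theta$, an $i$-homogeneous set of order type $\alpha_i$. Baumgartner and Hajnal \cite{BH} proved that $\omega_1\rightarrow(\alpha)^2_k$ for all $\alpha<\omega_1$ and $k<\omega$. The problem of finding the right analogue at $\omega_2$ goes back to Erd\H{o}s and Hajnal, see \cite{EH,HL}. Its best known form asks whether $\omega_2\rightarrow(\alpha)^2_2$ can hold for every $\alpha<\omega_2$.

Under \textsf{CH} the Erd\H{o}s--Rado theorem gives $\omega_2\rightarrow(\omega_1+1)^2_\omega$, and Baumgartner, Hajnal and Todor\v{c}evi\'c \cite{BHT} obtained $\omega_2\rightarrow(\omega_1^{\omega+2}+1,(\omega_1+n)_k)^2$ for finite $n,k$. Longer homogeneous sets were found with the help of strong ideals over $\omega_1$. Laver \cite{Laver} proved it consistent that $\omega_2\rightarrow(\alpha,\omega_1\cdot2+1)^2$ for all $\alpha<\omega_2$. The closest predecessor of this paper is the theorem of Foreman and Hajnal \cite{FH}: if \textsf{CH} holds and $\omega_1$ carries an $\aleph_1$-dense ideal, then $\omega_2\rightarrow(\alpha,\omega_1^2+1)^2$ for all $\alpha<\omega_2$.

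We settle the problem for all goals below $\omega_2$ and any number of colors. Suppose that $3\leq\alpha_i<\omega_2$ for $i<\theta$, and consider the conditions:
\begin{enumerate}
\item[(A)] $\theta\leq\omega$;
\item[(B)] $\alpha_i\geq\omega_1^2+2$ for only finitely many $i$;
\item[(C)] $\alpha_i\geq\omega_1^2+\omega$ for at most one $i$.
\end{enumerate}
Our main result, Theorem~\ref{main}, says that \textsf{ZFC} refutes $\omega_2\rightarrow(\alpha_i)^2_{i<\theta}$ whenever one of these conditions fails, and that all the remaining relations are simultaneously consistent relative to a huge cardinal. For instance, $\omega_2\rightarrow(\alpha,\beta)^2$ is consistent precisely when $\min\{\alpha,\beta\}<\omega_1^2+\omega$, and $\omega_2\rightarrow(\alpha)^2_\omega$ is consistent precisely when $\alpha\leq\omega_1^2+1$.

Our point of departure was the work of Benhamou, Garti and Poveda \cite{BGP}. They derive positive partition relations from instances of Galvin's property, and propose to look for negative relations where that property fails. Both directions appear below. The negative relations come from a failure of Galvin's property for Fubini products (Remark~\ref{galvin}). The positive ones use a Galvin-like property of dense ideals (Lemma~\ref{blocks}(2)).

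We work at $\kappa^+$, where $\kappa=\mu^+$. In \S2 we prove in \textsf{ZFC} that $\kappa^+\nrightarrow(\kappa^2+2)^2_\mu$ and $\kappa^+\nrightarrow(\kappa^2+\mu)^2_2$ for every infinite $\mu$. The colorings combine Todor\v{c}evi\'c's walks \cite{Tod} with a diagonalization in the style of Sierpi\'nski. In \S3 we show that
$$\kappa^+\rightarrow\bigl(\alpha,(\kappa^2+n)_k,(\kappa^2+1)_\mu\bigr)^2\quad\text{and}\quad\kappa^+\rightarrow(\kappa^2+\xi)^2_k$$
for all $\alpha<\kappa^+$, $\xi<\mu$ and $n,k<\omega$, provided that both $\kappa$ and $\kappa^+$ carry the dense ideals constructed by Eskew and Hayut \cite{EsH}. The use of an ideal over $\kappa$ to stabilize colors follows \cite{Laver,FH}. The use of elementary submodels, and of a minimal set of colors, follows \cite{BHT}. The ideal over $\kappa^+$ serves two new purposes. It lets us build sets of size $\kappa$ all of whose large subsets contain homogeneous sets of every relevant color. It also lets us cover such sets by the common neighborhoods of finite homogeneous sets.

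Expressions such as $\kappa^2+\mu$ and $\mu\cdot\omega$ denote ordinal arithmetic, while $2^\mu$ and $\kappa^\mu$ are cardinals. Inside an arrow relation, $(\beta)_k$ stands for $k$ colors with goal $\beta$. The symbol $\lambda\nrightarrow[\alpha]^2_\theta$ means that some $c\colon[\lambda]^2\rightarrow\theta$ takes all $\theta$ values on every set of order type $\alpha$. We write $c(x,y)$ only for $x<y$. The classical relations $2^\nu\nrightarrow(\nu^+)^2_2$ and $2^\nu\nrightarrow(3)^2_\nu$ can be found in \cite{EHMR}.

\section{Negative relations at double successors}

In this section $\mu$ is any infinite cardinal and $\kappa=\mu^+$.

\subsection{Walking into a set of type $\kappa^2$}

For $0<y<\kappa^+$ fix a closed cofinal $C_y\s y$ of order type $\cf(y)$, with $C_{y+1}=\{y\}$. For $x\leq y<\kappa^+$ define a finite set $a(x,y)\s\kappa$ by $a(y,y)=\emptyset$ and
$$a(x,y):=\{\otp(C_y\cap x)\}\cup a(x,\min(C_y\setminus x))\qquad(x<y).$$

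\begin{lemma}\label{walks}
Suppose that $\delta<\kappa^+$ and $\cf(\delta)=\kappa$.
\begin{enumerate}
\item If $\delta\leq y<\kappa^+$ then $a(x,y)=a(\delta,y)\cup a(x,\delta)$ for all large $x<\delta$.
\item $\max a(x,\delta)$ tends to $\kappa$ as $x$ tends to $\delta$.
\item If $B$ is cofinal in $\delta$, then there is a finite $r\s\kappa$ with the following property. For each $\nu<\kappa$, cofinally many $x\in B$ satisfy $a(x,\delta)=r\cup t$ for some nonempty $t\s\kappa\setminus\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1) by induction on $y$. If $y>\delta$ then $|C_y\cap\delta|<\kappa$, so $C_y\cap x=C_y\cap\delta$ for all large $x<\delta$. Now apply the induction hypothesis to $\min(C_y\setminus\delta)$. Clause (2) holds because $\otp(C_\delta\cap x)\in a(x,\delta)$.

For (3), use (2) to thin $B$ to a cofinal set of type $\kappa$ on which $x\mapsto a(x,\delta)$ is injective. Thin it further to a $\Delta$-system of size $\kappa$ with root $r$. The sets $a(x,\delta)\setminus r$ are pairwise disjoint, so fewer than $\kappa$ of them are empty or meet $\nu$.
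\end{proof}

\begin{lemma}\label{square}
Let $B\s\kappa^+$ have order type $\kappa^2$, let $Y\s\kappa^+\setminus\sup B$ have size at most $\mu$, and let $\nu^*<\kappa$. There are $\nu_0\in(\nu^*,\kappa)$ and $Z\s B$ of order type $\mu\cdot\omega$ with the following property. For all large $\nu<\kappa$ there are $x\in B\cap\min Z$ and a nonempty finite set $t$ such that:
\begin{enumerate}
\item $a(x,z)\setminus\nu=t$ for every $z\in Z\cup Y$;
\item $\max(a(x,y)\cap\nu)=\nu_0$ for every $y\in Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\delta:=\sup B$. The limit points of $B$ of cofinality $\kappa$ are cofinal in $\delta$. By Lemma~\ref{walks} we can choose such a point $\gamma<\delta$ so that, for every $y\in Y$, we have $a(\gamma,y)=a(\delta,y)\cup a(\gamma,\delta)$ and $\max a(\gamma,\delta)$ exceeds $\nu^*$ and all members of $a(\delta,y)$.

Let $Z\s B$ be any set of type $\mu\cdot\omega$ above $\gamma$. Let $r$ be given by Lemma~\ref{walks}(3) for $B\cap\gamma$, and put $\nu_0:=\max(a(\gamma,\delta)\cup r)$. Suppose that $\nu$ lies above $r$ and above $a(\gamma,z)$ for all $z\in Z\cup Y$. Choose $x\in B\cap\gamma$ with $a(x,\gamma)=r\cup t$ and $\emptyset\neq t\s\kappa\setminus\nu$, so large that
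$$a(x,z)=a(\gamma,z)\cup r\cup t\qquad\text{for all }z\in Z\cup Y.$$
Both clauses follow.
\end{proof}

\subsection{Two colorings}

Given functions $h_y\colon\kappa\rightarrow\kappa$ for $y<\kappa^+$, define for $x<y$
$$\eta(x,y):=\max a(x,y),\qquad \rho(x,y):=\max\{\nu\in a(x,y)\mid h_y(\nu)<\eta(x,y)\}.$$
Pairs for which $\rho(x,y)$ is undefined will receive an arbitrary color.

\begin{theorem}\label{neg1}
$\kappa^+\nrightarrow(\kappa^2+2)^2_\mu$.
\end{theorem}
\begin{proof}
Let $\langle h_y\mid y<\kappa^+\rangle$ be strictly increasing modulo bounded sets, and fix injections $e_\eta\colon\eta\rightarrow\mu$ for $\eta<\kappa$. Define $c\colon[\kappa^+]^2\rightarrow\omega\times\mu$ by
$$c(x,y):=\bigl(\,|a(x,y)\setminus\rho(x,y)|,\ e_{\eta(x,y)}(h_y(\rho(x,y)))\,\bigr).$$
Suppose that $B$ has type $\kappa^2$ and that $y<y'$ lie above $B$. Apply Lemma~\ref{square} to $Y=\{y,y'\}$ and to some $\nu^*$ above which $h_y<h_{y'}$. Take $x,t$ for some large $\nu>h_{y'}(\nu_0)$.

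Then $a(x,y)\setminus\nu_0=a(x,y')\setminus\nu_0=\{\nu_0\}\cup t$. Hence $\eta(x,y)=\eta(x,y')$, and both $\rho(x,y)$ and $\rho(x,y')$ belong to $\{\nu_0\}\cup t$. If these two ordinals differ, then $c(x,y)$ and $c(x,y')$ differ in the first coordinate. If they are equal, the colors differ in the second coordinate.
\end{proof}

With two colors we cannot afford to record the position of $\rho(x,y)$. Instead, we make $\rho(x,y)$ monotone in $y$, so that it stabilizes by itself.

\begin{theorem}\label{neg2}
If $2^\mu=\kappa$ then $\kappa^+\nrightarrow[\kappa^2+\mu]^2_\kappa$. Consequently, $\kappa^+\nrightarrow(\kappa^2+\mu)^2_2$ holds in $\mathsf{ZFC}$.
\end{theorem}
\begin{proof}
If $2^\mu>\kappa$ then already $\kappa^+\nrightarrow(\kappa)^2_2$. So assume that $2^\mu=\kappa$, and hence $\kappa^\mu=\kappa$.

Fix an injection $A\mapsto\#A$ from $[\kappa]^{\leq\mu}$ to $\kappa$ such that $A\s\#A$. For each $\eta<\kappa$ there are at most $\mu$ pairs $(A,i)$ with $|A|=\mu$, $\#A<\eta$ and $i<\eta$. Assign to these pairs distinct points, the point of $(A,i)$ being taken from $A$. This yields $g_\eta\colon\kappa\rightarrow\kappa$ such that
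\begin{equation}\label{split}
|A|=\mu\text{ and }\#A<\eta\ \Longrightarrow\ \eta\s g_\eta[A].
\end{equation}

Next we define $h_y$ by recursion on $y<\kappa^+$. Write $h_W(\nu):=\{h_z(\nu)\mid z\in W\}$. Since $|[y]^{\leq\mu}|\leq\kappa$, we can choose $h_y$ so that for every $W\in[y]^{\leq\mu}$,
$$\#h_W(\nu)<h_y(\nu)\quad\text{for all large }\nu<\kappa.$$
In particular, the sequence $\langle h_y\mid y<\kappa^+\rangle$ is strictly increasing modulo bounded sets. Put
$$c(x,y):=g_{\eta(x,y)}\bigl(h_y(\rho(x,y))\bigr).$$

Let $B$ have type $\kappa^2$, let $Y$ be a set of type $\mu$ above $B$, and let $i<\kappa$. We shall find a pair of color $i$ in $B\cup Y$. Choose $\nu^*$ so that $y\mapsto h_y(\nu)$ is injective on $Y$ for all $\nu>\nu^*$, and let $\nu_0,Z$ be given by Lemma~\ref{square}. Split $Z$ into consecutive pieces $Z_n$ $(n<\omega)$ of type $\mu$, and put $z_n:=\min Z_{n+1}$. Choose a large $\nu<\kappa$, above $i$ and $\#h_Y(\nu_0)$, such that for every $\nu'\geq\nu$:
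\begin{itemize}
\item $z\mapsto h_z(\nu')$ is strictly increasing on $Z\cup Y$;
\item $\#h_{Z_n}(\nu')<h_{z_n}(\nu')$ for every $n<\omega$.
\end{itemize}
Let $x,t$ be given by the lemma for $\nu$, and put $\eta:=\max t$. Then $\eta(x,z)=\eta$ for all $z\in Z\cup Y$. For $y\in Y$ we have $h_y(\nu_0)<\eta$, so $\rho(x,y)\in\{\nu_0\}\cup t$.

Suppose first that $\rho(x,y)=\nu_0$ for all $y\in Y$. Then $\{c(x,y)\mid y\in Y\}=g_\eta[h_Y(\nu_0)]$, and this set contains $i$ by \eqref{split}.

Otherwise, $\rho(x,y)\in t$ for some $y\in Y$. By the first item above, $\rho(x,z)\in t$ for all $z\in Z$, and $z\mapsto\rho(x,z)$ is nonincreasing on $Z$. Hence it has a constant value $\nu'$ on $Z_n\cup\{z_n\}$ for some $n$. Now $|h_{Z_n}(\nu')|=\mu$ and
$$\#h_{Z_n}(\nu')<h_{z_n}(\nu')<\eta.$$
By \eqref{split}, the set $\{c(x,z)\mid z\in Z_n\}=g_\eta[h_{Z_n}(\nu')]$ contains $i$.
\end{proof}

\begin{remark}\label{galvin}
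In the above proof put $X_y:=\{(\nu,\eta)\mid g_\eta(h_y(\nu))=0\}$. The intersection of any $\mu$ of these sets, or of any $\mu$ of their complements, has a bounded $\nu$-th section for all large $\nu$. So one family witnesses the failure of Galvin's property for all Fubini products of two uniform ultrafilters over $\kappa$. The function $\rho$ transfers this family to all sets of type $\kappa^2$ at once.
\end{remark}

\section{Positive relations from dense ideals}

\subsection{The two ideals}

\begin{definition}
Let $\mu$ be regular and $\kappa=\mu^+$. The hypothesis $(*)_\mu$ says that \textsf{GCH} holds and that there are normal ideals $I$ over $\kappa$ and $J$ over $\kappa^+$ such that $\mathcal P(\kappa)/I$ and $\mathcal P(\kappa^+)/J$ are isomorphic to the Boolean completions of $\Col(\mu,\kappa)$ and $\Col(\kappa,\kappa^+)$, respectively.
\end{definition}

By the main theorem of \cite{EsH}, it is consistent relative to a huge cardinal that $(*)_\mu$ holds for every regular $\mu$. We assume $(*)_\mu$ up to and including Theorem~\ref{pos2}.

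Unless qualified, the words \emph{null}, \emph{positive} and \emph{almost all} refer to $J$. Bounded sets are null, and so is any union of $\kappa$ null sets. A family of sets is \emph{closed} if every $\s$-decreasing sequence of fewer than $\kappa$ of its members has a lower bound in the family.

Let $Q$ consist of the subsets of $\kappa^+$ whose classes modulo $J$ correspond to conditions of $\Col(\kappa,\kappa^+)$. Then $Q$ is a closed family of positive sets, and every positive set includes a member of $Q$.

By a \emph{model} we mean an elementary submodel $M$ of some large $H(\chi)$ which has size $\kappa$, includes $\kappa$, is closed under sequences of length less than $\kappa$, and contains the objects fixed so far. We write $\delta_M$ for the ordinal $M\cap\kappa^+$.

\begin{lemma}\label{models}
Almost all $\delta<\kappa^+$ have cofinality $\kappa$. For every positive $S$ there is a model $M$ such that $\delta_M\in S$ and $\delta_M$ lies in no null set from $M$.
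\end{lemma}
\begin{proof}
Suppose that the ordinals of some cofinality $\theta<\kappa$ form a positive set, and fix a cofinal $\theta$-sequence in each of them. By normality there is a decreasing sequence $\langle q_j\mid j<\theta\rangle$ in $Q$ such that the $j$-th term of these sequences is constant on $q_j$. A lower bound has at most one element, which is impossible.

For the second assertion take a continuous elementary chain $\langle M_\beta\mid\beta<\kappa^+\rangle$ with models at the successor steps. By normality, almost all $\delta$ have cofinality $\kappa$, satisfy $M_\delta\cap\kappa^+=\delta$, and avoid the null sets of $M_\beta$ for all $\beta<\delta$. Take $M=M_\delta$ for such a $\delta\in S$.
\end{proof}

\begin{lemma}\label{guess}
There is a sequence $\langle\sigma_\nu\mid\nu<\kappa\rangle$ in ${}^{<\kappa}\kappa$ with the following property. For every $A\in I^+$ there is $\sigma\in{}^{<\kappa}\kappa$ such that $\{\nu\in A\mid\tau\s\sigma_\nu\}\in I^+$ for all $\tau\supseteq\sigma$.
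\end{lemma}
\begin{proof}
A separative ${<}\mu$-closed poset of size $\kappa$ which collapses $\kappa$ to $\mu$ has the same completion as $\Col(\mu,\kappa)$. This is McAloon's theorem, see \cite[\S2]{EsH}. So we may regard ${}^{<\kappa}\kappa\times\Col(\mu,\kappa)$ as a dense subset of $\mathcal P(\kappa)/I$. Let $A_\tau$ represent $(\tau,\emptyset)$, and enumerate ${}^{<\kappa}\kappa$ as $\langle\tau_\xi\mid\xi<\kappa\rangle$.

By normality, for $I$-almost all $\nu$ the set $\{\tau_\xi\mid\xi<\nu,\ \nu\in A_{\tau_\xi}\}$ is a chain. Let $\sigma_\nu$ be its union for these $\nu$, and $\emptyset$ for the others. Then $\tau\s\sigma_\nu$ for $I$-almost all $\nu\in A_\tau$. Given $A\in I^+$, take a condition $(\sigma,p)$ whose representative is included in $A$ modulo $I$. For $\tau\supseteq\sigma$, the condition $(\tau,p)$ witnesses that $A\cap A_\tau\in I^+$.
\end{proof}

From now on fix a coloring $c\colon[\kappa^+]^2\rightarrow\mu$, and put
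$$N_i(x):=\{y>x\mid c(x,y)=i\},\qquad L_i(y):=\{x<y\mid c(x,y)=i\}.$$

\begin{lemma}\label{colors}
There are a positive set $T_0$ and a set $P\s\mu$ such that all pairs from $T_0$ have their colors in $P$, and for every positive $T\s T_0$ the set
$$\Spl(T):=\{x\in T\mid T\cap N_i(x)\text{ is positive for all }i\in P\}$$
contains almost all of $T$.
\end{lemma}
\begin{proof}
Let $P(T)$ be the set of $i$ such that $T\cap N_i(x)$ is positive for positively many $x\in T$. This set is monotone in $T$. Build a decreasing sequence $\langle q_i\mid i\leq\mu\rangle$ in $Q$, arranging $i\notin P(q_{i+1})$ whenever possible, and let $P:=P(q_\mu)$. Then $P(T)=P$ for all positive $T\s q_\mu$.

For such $T$ and for $i\in P$, let $T'$ be the set of $x\in T$ for which $T\cap N_i(x)$ is null. Since $i\notin P(T')$, the set $T'$ is null. This proves the assertion about $\Spl(T)$.

For almost all $x\in q_\mu$ the set $q_\mu\cap\bigcup_{i\notin P}N_i(x)$ is null. Obtain $T_0$ from $q_\mu$ by removing the exceptional points $x$ and the diagonal union of these null sets.
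\end{proof}

We fix $T_0$ and $P$. Note that $T\s T'$ implies $\Spl(T)\s\Spl(T')$.

\subsection{Blocks and homogeneous sets of type $\kappa^2$}

\begin{definition}
Let $T\s T_0$. A \emph{block on $T$} is a sequence $b=\langle x_\nu\mid\nu\in A\rangle$ of points of $T$, with $A\in I^+$, for which there are an ordinal $\gamma<\kappa^+$ above all the $x_\nu$ and a closed family $R\s Q$ of subsets of $T$ such that:
\begin{enumerate}
\item[(B1)] if $r\in R$, $x<\gamma$, $i\in P$ and $r\cap N_i(x)$ is positive, then $r\cap N_i(x)$ includes a member of $R$;
\item[(B2)] for every $I$-positive $A'\s A$ there is $r\in R$ such that $\{\nu\in A'\mid x_\nu\in\Spl(r')\}\in I^+$ whenever $r'\in R$ and $r'\s r$.
\end{enumerate}
A \emph{refinement} of $b$ is a restriction of $b$ to an $I$-positive subset of $A$. A set $X$ is \emph{$b$-large} if $\{\nu\in A\mid x_\nu\notin X\}\in I$, and \emph{$b$-positive} if its complement is not $b$-large. Finally,
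$$b^i:=\{y<\kappa^+\mid L_i(y)\text{ is $b$-large}\}.$$
\end{definition}

The $b$-large sets form a proper $\kappa$-complete filter. A refinement of a block on $T$ is a block on $T$, and a block on $T$ is a block on every larger subset of $T_0$. Since $2^\kappa=\kappa^+$, there are at most $\kappa^+$ blocks. Since $\mathcal P(\kappa)/I$ has a dense subset of size $\kappa$, we can fix for each block $b$ a family of at most $\kappa$ \emph{basic} refinements, such that every $b$-positive set is large for one of them.

\begin{lemma}\label{blocks}
Let $T\s T_0$ be positive, let $b$ be a block, and let $i<\mu$.
\begin{enumerate}
\item There is a block on $T$.
\item If $L_i(y)$ is $b$-positive for positively many $y\in T$, then $T\cap d^{\,i}$ is positive for some refinement $d$ of $b$.
\item If $T\s b^i$, then $\{x\mid T\cap N_i(x)\text{ is positive}\}$ is $b$-large.
\end{enumerate}
\end{lemma}
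\begin{proof}
(1) Take a model $M\ni T$, and put $\gamma:=\delta_M$ and $R:=\{q\in Q\cap M\mid q\s T\}$. By elementarity, $R$ is closed and (B1) holds. Since $|R|\leq\kappa$, we can define recursively a map $\pi\colon{}^{<\kappa}\kappa\rightarrow R$, decreasing along branches, such that $\langle\pi(\sigma^\frown\xi)\mid\xi<\kappa\rangle$ lists all members of $R$ included in $\pi(\sigma)$. For $\nu<\kappa$ choose $x_\nu\in\Spl(\pi(\sigma_\nu))\cap M$.

Given $A'\in I^+$, let $\sigma$ be as in Lemma~\ref{guess} and put $r:=\pi(\sigma)$. Any $r'\s r$ in $R$ has the form $\pi(\sigma^\frown\xi)$, and $x_\nu\in\Spl(r')$ whenever $\sigma^\frown\xi\s\sigma_\nu$. This gives (B2).

(2) Each such $y$ belongs to $d^{\,i}$ for one of the at most $\kappa$ basic refinements $d$.

(3) Let $D$ be the set of terms $x$ of $b$ for which $T\cap N_i(x)$ is null. Since $|D|\leq\kappa$, there is $y\in T\setminus\bigcup_{x\in D}N_i(x)$. The set $L_i(y)$ is $b$-large and disjoint from $D$.
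\end{proof}

The next lemma assembles $\kappa$ blocks into a homogeneous set.

\begin{lemma}\label{glue}
Let $i\in P$ and $X\s\kappa^+$. Let $\mathscr R$ be a nonempty closed family of positive subsets of $T_0$ such that, for every $T\in\mathscr R$:
\begin{enumerate}
\item[(a)] there is a block $b$ on $T$ such that $X$ is $b$-large and $T\cap b^i$ includes a member of $\mathscr R$;
\item[(b)] if $x\in X$ and $T\cap N_i(x)$ is positive, then $T\cap N_i(x)$ includes a member of $\mathscr R$.
\end{enumerate}
Then $X$ includes an $i$-homogeneous set of order type $\kappa^2$.
\end{lemma}
\begin{proof}
We carry out a recursion of length $\kappa$. At each stage we have a set $T\in\mathscr R$ and, for some $\varepsilon<\kappa$, blocks $b_\xi$ $(\xi<\varepsilon)$ with witnesses $\gamma_\xi,R_\xi$. We also have sets $r_\xi\in R_\xi$ and $H_\xi\in[X]^{<\kappa}$. As the recursion proceeds, $T$ and the $r_\xi$ shrink while the $H_\xi$ grow. We maintain the following for all $\xi<\varepsilon$:
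\begin{enumerate}
\item[(i)] $\Spl(r)$ is $b_\xi$-positive whenever $r\in R_\xi$ and $r\s r_\xi$.
\item[(ii)] $T\s b_\xi^i$. If $\xi<\zeta<\varepsilon$, then $r_\zeta\cup H_\zeta\s b^i_\xi$ and the set $\gamma_\zeta$ is $b_\xi$-large.
\item[(iii)] If $x\in H_\xi$ and $\xi\leq\zeta<\varepsilon$, then $T\cup r_\zeta\s N_i(x)$.
\end{enumerate}
Start with $\varepsilon=0$ and any $T\in\mathscr R$. At limit stages take lower bounds and unions. There are two kinds of successor steps.

\emph{Opening a block.} Choose $b_\varepsilon$ on $T$ by (a), choose $r_\varepsilon$ by (B2), and put $H_\varepsilon:=\emptyset$. Note that $r_\varepsilon\s T$. For $\xi<\varepsilon$, any term $y$ of $b_\varepsilon$ lies in $b_\xi^i\cap\gamma_\varepsilon$, so $\gamma_\varepsilon\supseteq L_i(y)$ is $b_\xi$-large. Replace $T$ by a member of $\mathscr R$ included in $T\cap b^i_\varepsilon$.

\emph{Adding a point to $H_\xi$.} By (a), (ii) and Lemma~\ref{blocks}(3), the following sets are $b_\xi$-large:
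\begin{itemize}
\item $X$, and $\gamma_\zeta$ for $\xi\leq\zeta<\varepsilon$;
\item $L_i(y)$, for $y\in H_\zeta$ and $\xi<\zeta<\varepsilon$;
\item $\{x\mid U\cap N_i(x)\text{ is positive}\}$, for $U=T$ or $U=r_\zeta$ with $\xi<\zeta<\varepsilon$.
\end{itemize}
There are fewer than $\kappa$ of them, so by (i) some $x\in\Spl(r_\xi)$ lies in all. Add $x$ to $H_\xi$. Using (b) and (B1), shrink $T$ and each $r_\zeta$ with $\xi\leq\zeta<\varepsilon$ into $N_i(x)$. As $x$ was taken from $r_\xi$, clauses (i)--(iii) persist.

By (iii), the new point lies above all earlier points of $\bigcup_{\zeta\leq\xi}H_\zeta$ and has color $i$ with them. By its choice, it lies below all points of $\bigcup_{\zeta>\xi}H_\zeta$ and has color $i$ with them.

Schedule the steps so that $\kappa$ blocks are opened and each $H_\xi$ receives $\kappa$ points. Then $\bigcup_{\xi<\kappa}H_\xi$ is $i$-homogeneous of type $\kappa^2$.
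\end{proof}

\begin{proposition}\label{plusone}
Let $D\s\mu$. Suppose that for every positive $T\s T_0$ there are $i\in D$ and a block $b$ on $T$ such that $T\cap b^i$ is positive. Then for some $i\in D$ there is an $i$-homogeneous set of type $\kappa^2+1$.
\end{proposition}
\begin{proof}
List the blocks as $\langle b_\zeta\mid\zeta<\kappa^+\rangle$. For $T\s T_0$, let $T^-$ be the set of $y\in T$ for which there are no $\zeta<y$ and $i\in D$ such that $b_\zeta$ is a block on $T$ and $y\in b_\zeta^i$. This set is null. Otherwise, the hypothesis gives a block $b_\zeta$ on $T^-$, a color $i\in D$ and a point $y\in T^-\cap b^i_\zeta$ above $\zeta$, contrary to the definition of $T^-$.

Let $M$ be given by Lemma~\ref{models} for $T_0$. Put $\delta:=\delta_M$ and
$$\mathscr R:=\{T\in M\mid\delta\in T\s T_0\}.$$
The members of $\mathscr R$ are positive, and $\mathscr R$ is closed under intersections of $\mu$ sets. For $T\in\mathscr R$ we have $\delta\notin T^-$, so there are $i\in D$ and a block $b\in M$ on $T$ with $\delta\in b^i$. A single $i$ works for all $T\in\mathscr R$, since otherwise we could intersect one counterexample for each color. This $i$ is the color of a pair from $T_0$, so $i\in P$.

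Lemma~\ref{glue} now applies to $X:=L_i(\delta)$. Add $\delta$ to the resulting set.
\end{proof}

When only finitely many colors occur over blocks, we can prepare for all of them simultaneously.

\begin{proposition}\label{rich}
Suppose that $T_1\s T_0$ is positive, and that there are only finitely many $i$ such that $T_1\cap b^i$ is positive for some block $b$ on $T_1$. Then there is a positive $T^*\s T_0$ with the following property.

For every positive $T\s T^*$ there are $\delta<\kappa^+$, a proper $\kappa$-complete ideal $\mathscr J$ over $T\cap\delta$ and a null set $Z\supseteq\delta$ such that, whenever $y\in T^*\setminus Z$ and $i<\mu$, every $X\in\mathscr J^+$ with $X\s L_i(y)$ includes an $i$-homogeneous set of type $\kappa^2$.
\end{proposition}
\begin{proof}
Call $(T,\mathscr C)$ \emph{admissible} if $T\s T_0$ is positive, $\mathscr C$ is a set of blocks closed under refinement, and every positive subset of $T$ carries a block from $\mathscr C$. Let
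$$P(T,\mathscr C):=\{i\mid T\cap b^i\text{ is positive for some }b\in\mathscr C\}\s P.$$
By the hypothesis and Lemma~\ref{blocks}(1), this set is finite for some admissible pair. Choose an admissible $(T^*,\mathscr C)$ for which $P^*:=P(T^*,\mathscr C)$ has the least size.

\begin{claim}
Every positive $q\s T^*$ carries a block $b\in\mathscr C$ such that, for every $i\in P^*$, every refinement of $b$ has a further refinement $d$ with $q\cap d^{\,i}$ positive.
\end{claim}
\begin{proof}[Proof of claim]
For $i\in P^*$ let $\mathscr C_i$ be the set of $b\in\mathscr C$ such that $q\cap d^{\,i}$ is null for all refinements $d$ of $b$. It is closed under refinement. If $q'\s q$ is positive, then $P(q',\mathscr C_i)\s P^*\setminus\{i\}$, so $(q',\mathscr C_i)$ is not admissible. Thus some positive subset of $q'$ carries no member of $\mathscr C_i$.

Shrinking once for each $i\in P^*$, we obtain a positive $q^*\s q$ which carries no member of any $\mathscr C_i$. Any block from $\mathscr C$ on $q^*$ is as required.
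\end{proof}

Given $T$, take a model $M\ni T$, and put $\delta:=\delta_M$ and $R:=\{q\in Q\cap M\mid q\s T\}$. For $q\in R$ choose $b_q\in M$ as in the claim. Put $X\s T\cap\delta$ into $\mathscr J$ if every $q\in R$ includes some $q'\in R$ such that $X$ is not $b_r$-positive for any $r\in R$ with $r\s q'$. Since $R$ is closed, $\mathscr J$ is a $\kappa$-complete ideal. It is proper because $T\cap\delta$ is $b_q$-large for all $q\in R$.

Let $Z$ consist of the ordinals below $\delta$ and of all $y\in T^*$ such that $L_i(y)$ is $b_q$-positive for some $q\in R$ and $i\notin P^*$. By Lemma~\ref{blocks}(2) and the definition of $P^*$, the set $Z$ is null.

Let $y,i,X$ be as in the statement. As $X\notin\mathscr J$, there is $q_0\in R$ such that every member of $\mathscr R:=\{q\in R\mid q\s q_0\}$ includes some $r\in R$ for which $X$ is $b_r$-positive. In particular $i\in P^*$, because $y\notin Z$.

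We check the hypotheses of Lemma~\ref{glue}. The family $\mathscr R$ is closed, and (b) holds by elementarity since $X\s M$. For (a), let $q\in\mathscr R$ and take $r\s q$ as above. The set $X$ is large for a basic refinement of $b_r$, and this refinement belongs to $M$. By the claim and elementarity, it has a refinement $d\in M$ with $r\cap d^{\,i}$ positive. Then $d$ is a block on $q$, the set $X$ is $d$-large, and $r\cap d^{\,i}$ includes a member of $\mathscr R$.
\end{proof}

\subsection{Covering by neighborhoods}

In this subsection fix $\alpha<\kappa^+$, $k<\omega$ and a positive set $T^*$. We assume that \emph{$c$ has no $0$-homogeneous set of order type $\alpha$}.

For $C\s\{1,\dots,k\}$, call a pair $(A,B)$ of positive sets \emph{$C$-stable} if:
\begin{itemize}
\item for $i\in C$ and every positive $B'\s B$, the set $B'\cap N_i(x)$ is positive for almost all $x\in A$;
\item for $i\in\{1,\dots,k\}\setminus C$, the set $B\cap N_i(x)$ is null for all $x\in A$.
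\end{itemize}
Both conditions pass to positive subsets of $A$ and $B$. If the first fails for some $i$, then the second can be achieved by shrinking. Hence every positive set includes a $C$-stable pair for some $C$. As there are finitely many sets $C$, we can fix one of them and a positive $S\s T^*$ such that every positive subset of $S$ includes a $C$-stable pair.

Write $A\prec B$ if $(A,B)$ is $C$-stable. If $A\prec B_j$ for each of at most $\kappa$ sets $B_j$, then $A\prec\bigcup_jB_j$.

\begin{lemma}\label{common}
Suppose that $A\prec B$, that $i\in C$, and that $B'\s B$ is positive. There is a null set $Z$ such that $B'\cap\bigcap_{y\in Y}N_i(y)$ is positive for every $Y\in[A\setminus Z]^{<\kappa}$.
\end{lemma}
\begin{proof}
Build an increasing continuous chain $\langle R_\beta\mid\beta<\kappa^+\rangle$ of nonempty subsets of $Q\cap\mathcal P(B')$, each of size at most $\kappa$, such that:
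\begin{itemize}
\item every decreasing sequence in $R_\beta$ of length less than $\kappa$ has a lower bound in $R_{\beta+1}$;
\item if $r\in R_\beta$ and $r\cap N_i(\beta)$ is positive, then it includes a member of $R_{\beta+1}$.
\end{itemize}
By stability, normality and Lemma~\ref{models}, there is a null set $Z$ such that, for every $y\in A\setminus Z$, we have $\cf(y)=\kappa$ and $r\cap N_i(y)$ is positive for all $r\in R_y$.

Given $Y$, choose decreasing sets $r_y\in R_{y+1}$ with $r_y\s N_i(y)$, by recursion on $y\in Y$. This is possible because the sets chosen before $y$ lie in $R_\beta$ for some $\beta<y$, and so have a lower bound in $R_y$. A lower bound in $Q$ of all the $r_y$ completes the proof.
\end{proof}

Let $\vec n=\langle n_i\mid0<i<\mu\rangle$ be a sequence of positive integers with $n_i=1$ for $i>k$. An \emph{$\vec n$-neighborhood from $B$} is a set of the form
$$L_i(a):=\bigcap_{y\in a}L_i(y),$$
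where $i\neq0$ and $a\s B$ is an $i$-homogeneous set of size $n_i$. Say that $B$ \emph{$\vec n$-covers} $T$ if, for every null $Z$, every bounded subset of $T$ is covered by fewer than $\kappa$ many $\vec n$-neighborhoods from $B\setminus Z$. Here bounded means bounded in $\kappa^+$. Let $\vec 1$ be the constant sequence.

\begin{lemma}\label{cover1}
Every positive $U\s S$ includes sets $T\prec B$ such that $B$ $\vec1$-covers $T$.
\end{lemma}
\begin{proof}
Suppose not. Then for all $T\prec B$ inside $U$ there are a bounded $X\s T$ and a null $Z\supseteq\sup X+1$ such that
\begin{equation}\label{avoid}
X\cap\bigcap_{y\in Y}L_0(y)\neq\emptyset\quad\text{for every }Y\in[B\setminus Z]^{<\kappa}.
\end{equation}
We shall construct an increasing $0$-homogeneous sequence $\langle x_\eta\mid\eta<\alpha\rangle$, which is a contradiction.

Choose an increasing sequence of models $\langle M_\eta\mid\eta<\alpha\rangle$ with $U,Z_\eta\in M_\eta$. Here $Z_\eta$, for $\eta\leq\alpha$, is the union of all null sets from $\bigcup_{\eta'<\eta}M_{\eta'}$. Each $Z_\eta$ is null. We will have $x_\eta\in M_\eta\setminus Z_\eta$.

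Enumerate $\alpha$ in order type at most $\kappa$, and fill the positions $\eta<\alpha$ in this order. At any stage, a \emph{gap} is a maximal nonempty interval of unfilled positions. There are fewer than $\kappa$ gaps. To each gap $g$ we attach sets $q_g\prec B_g$ inside $U$, with $q_g\in Q$ and $q_g,B_g\in M_{\min g}$, such that:
\begin{enumerate}
\item[(i)] $q_g\s N_0(x_\eta)$ for every filled $\eta$ below $g$;
\item[(ii)] $x_\eta\in B_g$ for every filled $\eta$ above $g$, and $q_{g'}\s B_g$ for every gap $g'$ above $g$.
\end{enumerate}
Initially there is one gap, and any such pair in $M_0$ will do. At a limit stage, each gap $g$ is included in exactly one gap of every earlier stage. Working in $M_{\min g}$, take a lower bound of the corresponding sets $q$ and the union of the corresponding sets $B$. Clauses (i) and (ii) persist, since any two gaps were separated at an earlier stage.

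Suppose that $\eta\in g$ is to be filled. In $M_{\min g}$ choose $q^-\prec q'$ inside $q_g$, and then $T\prec q^+$ inside $q'$, with $q^-,q^+\in Q$. Attach $(q^-,B_g\cup q')$ to the part of $g$ below $\eta$ and $(q^+,B_g)$ to the part above $\eta$, omitting empty parts. Put $B:=B_g\cup q^+$. Then $T\setminus Z_\eta\prec B$, so there are $X,Z\in M_\eta$ which satisfy \eqref{avoid} for this pair.

For each gap $g'$ that now lies above $\eta$, pick $y_{g'}\in q_{g'}\setminus Z_\alpha$. Let $Y$ consist of these points and of the $x_\zeta$ for filled $\zeta>\eta$. We have $Y\s B$ by (ii). We have $Y\cap Z=\emptyset$ because $Z\s Z_\zeta$ for all $\zeta>\eta$. So we may choose $x_\eta\in X\cap\bigcap_{y\in Y}L_0(y)$. Since $X\in M_\eta$ is bounded, $x_\eta\in M_\eta$.

By its choice and by (i), the point $x_\eta$ is correctly placed among the earlier points and has color $0$ with all of them. For each gap $g'$ above $\eta$, the set $q_{g'}\cap N_0(x_\eta)$ belongs to $M_{\min g'}$ and contains $y_{g'}\notin Z_\alpha$. Hence it is positive. Replace $q_{g'}$ by a member of $Q\cap M_{\min g'}$ included in it. Clauses (i) and (ii) hold again, and the construction continues.
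\end{proof}

\begin{proposition}\label{cover}
For every $\vec n$, every positive $U\s S$ includes sets $T\prec B$ such that $B$ $\vec n$-covers $T$.
\end{proposition}
\begin{proof}
We argue by induction on $n_1+\dots+n_k$, starting from Lemma~\ref{cover1}. Assume the statement for $\vec n$, and let $\vec m$ be obtained by adding $1$ to $n_j$, where $1\leq j\leq k$.

Choose $T'\prec B_1$ inside $U$, and then $T\prec B_0$ inside $T'$, both as in the statement for $\vec n$. Put $B:=B_0\cup B_1$. Then $T\prec B$ and $B_0\prec B_1$, and each of $B_0,B_1$ $\vec n$-covers $T$.

Fix a bounded $X\s T$ and a null $Z$. Let $\mathscr I$ be the family of sets covered by fewer than $\kappa$ many $\vec m$-neighborhoods from $B\setminus Z$. It is closed under subsets and under unions of fewer than $\kappa$ sets. It contains every $\vec n$-neighborhood from $B\setminus Z$ whose color is not $j$. We must show that $X\in\mathscr I$.

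It suffices to prove that
$$B':=\{y\in B_1\setminus Z\mid X\cap L_j(y)\notin\mathscr I\}$$
is null. Indeed, we can then cover $X$ by fewer than $\kappa$ many $\vec n$-neighborhoods from $B_1\setminus(Z\cup B')$, and each of them meets $X$ in a member of $\mathscr I$.

If $j\notin C$, then $B'$ is included in the null set $\bigcup_{x\in X}(B\cap N_j(x))$. So suppose that $j\in C$ and that $B'$ is positive. Let $Z'$ be given by Lemma~\ref{common} for $B_0\prec B_1$, $j$ and $B'$. Cover $X$ by fewer than $\kappa$ many $\vec n$-neighborhoods $L_i(a)$ from $B_0\setminus(Z\cup Z')$. By the choice of $Z'$, there is $y\in B'$ which belongs to $N_j(z)$ for every point $z$ of every set $a$ used in this cover.

For each $L_j(a)$ in the cover, $L_j(a)\cap L_j(y)=L_j(a\cup\{y\})$ is an $\vec m$-neighborhood from $B\setminus Z$. The other members of the cover already lie in $\mathscr I$. Hence $X\cap L_j(y)\in\mathscr I$, contrary to $y\in B'$.
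\end{proof}

\subsection{The main results}

\begin{theorem}\label{pos1}
Assume $(*)_\mu$ and let $\kappa=\mu^+$. For all $\alpha<\kappa^+$ and $n,k<\omega$,
$$\kappa^+\rightarrow\bigl(\alpha,(\kappa^2+n)_k,(\kappa^2+1)_\mu\bigr)^2.$$
\end{theorem}
\begin{proof}
We may assume that $n\geq1$. Let $c\colon[\kappa^+]^2\rightarrow\mu$. Suppose that there is no $0$-homogeneous set of type $\alpha$, and no $i$-homogeneous set of type $\kappa^2+1$ with $i>k$.

By Proposition~\ref{plusone} there is a positive $T_1\s T_0$ such that $T_1\cap b^i$ is null for all blocks $b$ on $T_1$ and all $i>k$. Let $T^*$ be given by Proposition~\ref{rich}. Put $n_i:=n$ for $1\leq i\leq k$ and $n_i:=1$ for $i>k$. By Proposition~\ref{cover} there are positive $T,B\s T^*$ such that $B$ $\vec n$-covers $T$. Let $\delta,\mathscr J,Z$ be given by Proposition~\ref{rich} for $T$.

The set $T\cap\delta$ is covered by fewer than $\kappa$ many $\vec n$-neighborhoods from $B\setminus Z$. Since $\mathscr J$ is proper and $\kappa$-complete, $T\cap\delta\cap L_i(a)\in\mathscr J^+$ for one of them. This set includes an $i$-homogeneous set $H$ of type $\kappa^2$. Then $H\cup a$ is $i$-homogeneous of type $\kappa^2+n_i$, and $i\neq0$.
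\end{proof}

For uncountable $\mu$, the balanced relation can be taken further.

\begin{theorem}\label{pos2}
Assume $(*)_\mu$ and let $\kappa=\mu^+$. Then $\kappa^+\rightarrow(\kappa^2+\xi)^2_k$ for all $\xi<\mu$ and $k<\omega$.
\end{theorem}
\begin{proof}
Let $c\colon[\kappa^+]^2\rightarrow k$ and $0<\xi<\mu$. Proposition~\ref{rich} applies with $T_1=T_0$. Let $\delta,\mathscr J,Z$ correspond to $T=T^*$.

For $\sigma\in{}^{<\mu}P$ choose $q_\sigma\in Q$ and $y_\sigma\in\Spl(q_\sigma)$ as follows. Start with $q_\emptyset\s T^*\setminus Z$, take $q_{\sigma^\frown i}\s q_\sigma\cap N_i(y_\sigma)$, and take lower bounds at limit lengths.

Each $x\in T^*\cap\delta$ determines a branch $f\colon\mu\rightarrow P$ by $f(\eta):=c(x,y_{f\restriction\eta})$. The points $y_{f\restriction\eta}$ increase with $\eta$, and $c(y_{f\restriction\eta},y_{f\restriction\eta'})=f(\eta)$ for $\eta<\eta'$. Let $i_x$ be a value which $f$ takes $\mu$ times. Let $Y_x$ consist of the points $y_{f\restriction\eta}$ for the first $\xi$ ordinals $\eta$ with $f(\eta)=i_x$. Then $\{x\}\cup Y_x$ is $i_x$-homogeneous.

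Since $\mu$ is regular, $Y_x$ is determined by $i_x$ and a proper initial segment of $f$. So there are at most $2^{<\mu}=\mu$ pairs $(i_x,Y_x)$, and some $X\in\mathscr J^+$ consists of points with the same pair $(i,Y)$. By Proposition~\ref{rich}, $X$ includes an $i$-homogeneous set of type $\kappa^2$. Its union with $Y$ is as required.
\end{proof}

We can now describe the situation at $\omega_2$.

\begin{theorem}\label{main}
Suppose that $3\leq\alpha_i<\omega_2$ for $i<\theta$. In $\mathsf{ZFC}$, the relation $\omega_2\rightarrow(\alpha_i)^2_{i<\theta}$ implies that:
\begin{enumerate}
\item[(A)] $\theta\leq\omega$;
\item[(B)] $\alpha_i\geq\omega_1^2+2$ for only finitely many $i$;
\item[(C)] $\alpha_i\geq\omega_1^2+\omega$ for at most one $i$.
\end{enumerate}
Under $(*)_\omega$, which is consistent relative to a huge cardinal, the converse holds for every such sequence.
\end{theorem}
\begin{proof}
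Clause (A) follows from $2^{\aleph_1}\nrightarrow(3)^2_{\aleph_1}$. Clauses (B) and (C) follow from Theorems~\ref{neg1} and~\ref{neg2} with $\mu=\omega$, using only the colors with large goals. The converse is Theorem~\ref{pos1} with $\mu=\omega$.
\end{proof}

Theorems~\ref{neg1}, \ref{neg2}, \ref{pos1} and~\ref{pos2} also give the exact balanced relations at higher cardinals.

\begin{corollary}
Relative to a huge cardinal, the following is consistent with $\mathsf{GCH}$. For every regular $\mu$, with $\kappa=\mu^+$, every ordinal $\alpha$ and every $2\leq k<\omega$,
$$\kappa^+\rightarrow(\alpha)^2_k\iff\alpha<\kappa^2+\mu,\qquad\quad\kappa^+\rightarrow(\alpha)^2_\mu\iff\alpha\leq\kappa^2+1.$$
The implications from left to right hold in $\mathsf{ZFC}$ for every infinite $\mu$.
\end{corollary}

For uncountable $\mu$ we have not determined all the unbalanced relations, since the induction in Proposition~\ref{cover} does not pass limit stages.

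\begin{question}
Does $(*)_{\omega_1}$ imply $\omega_3\rightarrow(\alpha,\omega_2^2+\omega)^2$ for all $\alpha<\omega_3$?
\end{question}

\begin{question}
What is the consistency strength of $\omega_2\rightarrow(\omega_1^2+1)^2_\omega$?
\end{question}

\end{document}
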